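# The Martingale Problem for Degenerate Stable-Like Operators with Smooth Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the martingale problem is well posed for Lévy-type operators with jump kernel $k(x,z)|z|^{-d-\alpha}$, for every $\alpha\in(0,2)$, whenever the coefficients are bounded and smooth in $x$. No lower bound, symmetry or regularity in $z$ is imposed on $k\ge0$, and the diffusion part may vanish. We also show that uniqueness can fail, with smooth coefficients, when the jumps are confined to the coordinate axes.

**Contents.** 1. Introduction. 2. Notation and the main results. 3. Examples of non-uniqueness. 4. Auxiliary results. 5. Proof of the main results.

## 1 Introduction

Let $\nu$ be a Borel measure on $\mathbf R^d\setminus\{0\}$ with $\int(|z|^2\wedge1)\,\nu(dz)<\infty$. We consider the operator
$$
L\phi(x)=\sum_{i,j=1}^d a^{ij}(x)\partial_{ij}\phi(x)+b(x)\cdot\nabla\phi(x)+\int\big(\phi(x+z)-\phi(x)-\mathbf 1_{|z|\le1}\,z\cdot\nabla\phi(x)\big)k(x,z)\,\nu(dz),\tag{1.1}
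$$
where the matrix $a$ and the intensity $k$ are non-negative and may vanish. The main example is $\nu(dz)=|z|^{-d-\alpha}dz$.

Operators of this form describe jump-diffusions whose jump rates depend on the current state. If $\nu=0$, smooth bounded coefficients determine a unique Markov process, however degenerate $a$ is. This goes back to Oleinik; see [20, 23]. We ask whether the same holds in the presence of jumps. This is the smooth case of the problem of deciding which Lévy-type operators generate Feller processes; see [3] and the introduction of [15].

Most uniqueness theorems for (1.1) assume non-degeneracy. Komatsu [16] and Stroock [22] require an elliptic diffusion part. For pure jump operators, a lower bound on the kernel or on the symbol is used by Bass [2], Hoh [13], Abels and Kassmann [1], Mikulevičius and Pragarauskas [19], and Chen and Zhang [4].

Without non-degeneracy, the known results need further structure. If the jump size is a regular function of the state, one can use Itô equations or the Sobolev theory of [7]. Kolokoltsov [14] treats finite sums $\sum k_i(x)L_i$ under additional conditions on the Lévy generators $L_i$. In [15] he constructs a Feller semigroup when the jump measure is Lipschitz in $x$ for the quadratic Wasserstein distance. Guillen, Mou and Święch [11] prove comparison principles under transport conditions of the same kind. For general kernels $k(x,z)|z|^{-d-\alpha}$ they verify their condition when $\alpha<1$, a range also studied by Sayah [21]. They point out that little is known when the jumps have infinite variation and are not of Lévy–Itô form.

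In this paper we prove well-posedness for all $\alpha\in(0,2)$, assuming only that the coefficients are smooth in $x$. To our knowledge, this was open for $1\le\alpha<2$. We also show that for general $\nu$ the answer is negative. Our examples include the cylindrical $\alpha$-stable measure with $\alpha>3/2$, and finite sums $\sum k_i(x)L_i$ of any order above one.

We follow the strategy that Dareiotis and Leahy [6] used for finite difference schemes. Taylor's formula along the segment $[x,x+z]$ turns a small jump into a second-order operator of size $|z|^2$. An approximating equation is then estimated in Sobolev spaces over $\mathbf R^d$, and the embedding theorem gives pointwise conclusions. In [6] the small jumps are absorbed by an elliptic diffusion. Here they must be absorbed by their own dissipation. As in the degenerate theory of [20, 12], we use the inequality $|\nabla k|^2\le Nk$ for this purpose.

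The new difficulty is resonance. If $z\cdot\xi$ is a non-zero multiple of $2\pi$, a jump of size $z$ does not damp the wave $e^{ix\cdot\xi}$, but its compensating drift still distorts the wave. In our examples, resonance carries information from arbitrarily high frequencies down to a fixed one. When $\nu$ has a density of order $\alpha<2$, we show that most spheres $|\xi|=\rho$ contain no resonant frequency. We then replace the Sobolev weight by an equivalent one that increases only across such spheres.

Several devices have antecedents. Equivalent norms adapted to the operator are familiar from dispersive equations, for example [9]. Our count of resonances by pairwise overlaps is in the spirit of Córdoba [5]. The alternating shears in our examples are reminiscent of Depauw's construction [8].

Section 2 states the results, and Section 3 constructs the examples. Section 4 proves the energy estimate, from which Section 5 deduces well-posedness.

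## 2 Notation and the main results

We write $H^m$ for the $L_2$-Sobolev space of order $m$ on $\mathbf R^d$, with norm $\|\cdot\|_m$. The inner product of $H^0$ is $(\cdot,\cdot)_0$, and $H^\infty=\bigcap_mH^m$. The Fourier transform $\hat\phi$ is unitary, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Set
$$
\mathcal I_z\phi=\phi(\cdot+z)-\phi,\qquad \mathcal J_z\phi=\mathcal I_z\phi-z\cdot\nabla\phi .
$$
The adjoints of these operators in $H^0$ are $\mathcal I_{-z}$ and $\mathcal J_{-z}$. The letter $N$ stands for constants that may change from line to line. They may depend on the operator and on the order $m$, but not on the functions, frequencies or scales being estimated.

**Assumption 2.1.** The matrix $a(x)$ is symmetric and non-negative definite, and $k$ is a non-negative Borel function. The functions $a$, $b$ and $k(\cdot,z)$ are infinitely differentiable in $x$. They and each of their $x$-derivatives are bounded, uniformly in $(x,z)$.

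**Assumption 2.2.** For some $\alpha\in(0,2)$ and $K>0$, we have $\nu(dz)\le K|z|^{-d-\alpha}dz$ on $\{|z|\le1\}$.

**Definition 2.1.** A solution of the martingale problem for $L$ is the law of an $\mathbf R^d$-valued càdlàg process $X$ such that
$$
\phi(X_t)-\int_0^tL\phi(X_s)\,ds
$$
is a martingale for every $\phi\in C_c^\infty(\mathbf R^d)$. The problem is well posed if every initial law gives exactly one solution.

Under Assumption 2.1, $L$ has bounded coefficients and a continuous symbol, and it maps $C_c^\infty$ into $C_0$. By cutting off and mollifying, the martingale property extends to $\phi\in C_b^2$. We use the following known facts about such operators.

* **(F1)** A solution exists for every initial law [13, Theorem 3.15].
* **(F2)** A sequence of solutions whose initial laws converge weakly is relatively compact, and its limit points are solutions. See [10, Lemma 4.5.1 and Remark 4.5.2], together with the maximal inequality in [18, Section 2].
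* **(F3)** If every initial law determines the one-dimensional marginals, the problem is well posed [10, Theorem 4.4.2]. In that case, the problem stopped on leaving an open set also has a unique solution [10, Theorem 4.6.1].
* **(F4)** If the problem is well posed, its solutions form a conservative Feller process whose generator extends $(L,C_c^\infty)$ [17].

Our main results are the following.

**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, the martingale problem for $L$ is well posed. Its solutions form a conservative Feller process.*

Let $(P_t)_{t\ge0}$ be the semigroup of this process.

**Theorem 2.2.** *Suppose in addition that $a$, $b$ and all $k(\cdot,z)$ vanish outside a fixed ball. Then for every integer $m\ge0$ there is a constant $N$ such that*
$$
\|P_tg\|_m\le Ne^{Nt}\|g\|_m,\qquad t\ge0,\quad g\in C_c^\infty(\mathbf R^d).
$$

Assumption 2.2 cannot be replaced by a condition on the order of $\nu$ alone.

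**Theorem 2.3.** *Let $d=3$. In each of the following cases there is an operator (1.1) satisfying Assumption 2.1, with $a=0$ and $b$ constant, whose martingale problem has more than one solution starting at the origin. Moreover, no extension of $(L,C_c^\infty)$ generates a Feller semigroup.*

*(i) $\alpha\in(3/2,2)$ is arbitrary, and $\nu$ is the measure $|r|^{-1-\alpha}dr$ on the coordinate axes.*

*(ii) $\alpha\in(1,2)$ is arbitrary, $\nu(\{|z|>r\})\le Nr^{-\alpha}$, and the integral part of $L$ is a finite sum $\sum_ik_i(x)L_i$. Here $0\le k_i\in C_b^\infty$ and the $L_i$ are generators of Lévy processes.*

**Remark 2.1.** The proof of Theorem 2.1 uses only finitely many derivatives of the coefficients. Their number depends on $d$ and $\alpha$, and it grows without bound as $\alpha\uparrow2$. We do not determine the minimal smoothness, and we do not treat non-linear equations.

## 3 Examples of non-uniqueness

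Write $x=(x_0,y)$ with $y=(x_1,x_2)$, and let $e_0,e_1,e_2$ be the basis vectors. The coordinate $x_0$ will act as a clock. Put $t_n=1/n$, and let $j(n)=1$ for odd $n$ and $j(n)=2$ for even $n$.

Suppose that $(h_n)_{n\ge n_0}$ decreases strictly to zero, with $h_n\le1/4$. For $n>n_0$, let $\mu_n$ be a non-zero measure on $(0,1/2]$ with $\int r^2\mu_n(dr)<\infty$. Set $\beta_n=(-1)^n2\pi/h_n$, and define $A_n>0$ by
$$
A_n\int\Big(r-\frac{\sin\beta_nr}{\beta_n}\Big)\mu_n(dr)=\frac{h_n}{h_{n+1}}-\frac{h_n}{h_{n-1}}=\frac{\beta_{n-1}-\beta_{n+1}}{\beta_n}.\tag{3.1}
$$
The integrand is non-negative. We will arrange that
$$
A_n=O(n^{-p})\ \text{ for every }p,\qquad\sum_nA_n\int(1-\cos\beta_nr+r^2)\,\mu_n(dr)<\infty.\tag{3.2}
$$

Fix $0\le\varphi\in C_c^\infty((0,1))$ with integral one, and set
$$
\varphi_n(t)=n(n+1)A_n\,\varphi\big(n(n+1)(t-t_{n+1})\big).
$$
Then $\varphi_n$ is supported in $(t_{n+1},t_n)$ and has integral $A_n$. By (3.2), the supremum norms of its derivatives of any fixed order are summable in $n$. Choose $0\le\chi\in C_c^\infty(\mathbf R)$ with $\chi(r)=1+r$ for $|r|\le1/2$, and define
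$$
L\phi(x)=\partial_{x_0}\phi(x)+\sum_{n>n_0}\varphi_n(x_0)\chi(x_{j(n+1)})\int\mathcal J_{re_{j(n)}}\phi(x)\,\mu_n(dr).\tag{3.3}
$$

**Example (i).** Fix $\gamma\in(1/2,\alpha-1)$ and $n_0=2$. Let $h_n=2^{-n}$, and let $\mu_n$ be the restriction of $r^{-1-\alpha}dr$ to $[h_n,h_n+h_n^{1+\gamma})$. Its mass $|\mu_n|$ is comparable to $h_n^{\gamma-\alpha}$.

The integrand in (3.1) is at least $h_n/2$ on this interval, so $A_n|\mu_n|\le3/h_n$. Hence $A_n\le Nh_n^{\alpha-1-\gamma}$. Also $1-\cos\beta_nr\le2\pi^2h_n^{2\gamma}$ on the interval. The $n$th term of the series in (3.2) is therefore at most $N(h_n^{2\gamma-1}+h_n)$, and (3.2) holds. The intervals are disjoint, so (3.3) has the form required in Theorem 2.3(i).

**Example (ii).** Fix $q\in(1,\alpha)$ and an even integer $P$ with $q^P(2-\alpha)\ge2$. Let $h_n=2^{-\lceil q^n\rceil}$, take $n_0$ large, and put
$$
\mu_n=\sum_{i>n_0,\ i\equiv n\ (\mathrm{mod}\ P)}h_i^{-\alpha}\delta_{h_i}.
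$$
Keeping only the atom $h_n$ in (3.1) gives $A_n\le h_n^\alpha/h_{n+1}\le2\cdot2^{-(\alpha-q)q^n}$. The atoms $h_i$ with $i\le n$ are integer multiples of $h_n$. Consequently
$$
\int(1-\cos\beta_nr)\,\mu_n(dr)\le Nh_n^{-2}\sum_{i\ge n+P}h_i^{2-\alpha}\le Nh_n^{-2}h_{n+P}^{2-\alpha}\le N,
$$
and (3.2) holds. Both $\mu_n$ and $j(n)$ depend only on $n$ modulo $P$, and the $P$ measures have disjoint sets of atoms. Grouping the terms of (3.3) by residue class gives the form required in Theorem 2.3(ii).

*Proof of Theorem 2.3.* Choose $n_1>n_0$ so that the sum $\eta$ of the terms with $n\ge n_1$ in (3.2) is at most $1/100$. Put $T=t_{n_1}$. Define $\xi_1,\xi_2$ on $(0,T]$ by
$$
\xi_{j(n)}(t)=\beta_n,\qquad\xi_{j(n+1)}(t)=\beta_{n+1}+\frac{\beta_{n-1}-\beta_{n+1}}{A_n}\int_{t_{n+1}}^t\varphi_n(r)\,dr,\qquad t\in[t_{n+1},t_n].
$$
These definitions agree at the points $t_n$ and give smooth functions. Let
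$$
\Phi(x)=\xi_1(x_0)(1+x_1)+\xi_2(x_0)(1+x_2).
$$
Suppose that $x_0\in[t_{n+1},t_n]$ and $|y|\le1/2$. By (3.1), the derivative in $x_0$ cancels the imaginary part of the jump symbol, so that
$$
Le^{i\Phi}=-e^{i\Phi}\,\varphi_n(x_0)(1+x_{j(n+1)})\int(1-\cos\beta_nr)\,\mu_n(dr).\tag{3.4}
$$

Fix a complex $g\in C_c^\infty$ with $|g|\le1$ that equals $e^{i\Phi}$ on $\{x_0=T,\ |y|\le1/2\}$. We claim that if $M>n_1$ and $|y^*|\le1/4$, then every solution starting at $x^*=(t_M,y^*)$ satisfies
$$
\big|\mathbf Eg(X_{T-t_M})-e^{i\Phi(x^*)}\big|\le1/2.\tag{3.5}
$$

Testing with functions of $x_0$ shows that $X_t=(t_M+t,Y_t)$. Let $\tau$ be the minimum of $T-t_M$ and the first time at which $|Y_t|\ge1/2$. Choose two functions in $C_b^2$:

* $F$ satisfies $|F|\le1$ and equals $e^{i\Phi}$ on $[t_M,T]\times\{|y|\le1\}$.
* $G=G(y)\ge0$ equals $|y-y^*|^2$ for $|y|\le1$ and is at least $1/16$ for $|y|\ge1/2$.

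The measures $\mu_n$ are carried by $(0,1/2]$. Hence (3.4) gives $LF$ along the path before time $\tau$. On the same part of the path, $LG\le\frac32\sum_n\varphi_n(x_0)\int r^2\mu_n(dr)$. Optional stopping yields
$$
|\mathbf EF(X_\tau)-F(x^*)|\le\tfrac32\eta,\qquad\mathbf P(|Y_\tau|\ge1/2)\le16\,\mathbf EG(Y_\tau)\le24\eta .
$$
On the event $|Y_\tau|<1/2$ we have $F(X_\tau)=g(X_{T-t_M})$. The left side of (3.5) is thus at most $50\eta$, which proves the claim.

Since $\xi_{j(M)}(t_M)=\beta_M$, there are points $x_M^\pm=(t_M,y_M^\pm)$ with $|y_M^\pm|\le h_M$ and $e^{i\Phi(x_M^\pm)}=\pm1$. Take solutions starting at these points, by (F1), and let $M\to\infty$ along a subsequence, by (F2). The functions $t\mapsto\mathbf Eg(X_t)$ have the common Lipschitz constant $\sup|Lg|$, so (3.5) passes to the limit. We obtain two solutions starting at the origin. One satisfies $\operatorname{Re}\mathbf Eg(X_T)\ge1/2$, and the other satisfies $\operatorname{Re}\mathbf Eg(X_T)\le-1/2$.

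Finally, suppose that an extension of $L$ generates a Feller semigroup $(Q_t)$. If $\theta\in C_c^\infty$ equals one near the origin, then $\sup|L(\theta(\cdot/r))|\to0$ as $r\to\infty$. Hence the semigroup is conservative, and its process solves the martingale problem. Both sequences $Q_{T-t_M}g(x_M^\pm)$ converge to $Q_Tg(0)$, which contradicts (3.5). ∎

## 4 Auxiliary results

In this section Assumptions 2.1 and 2.2 hold, and the coefficients vanish for $x$ outside a fixed ball. We may increase $\alpha$ and absorb a bounded function of $z$ into $k$. We therefore assume that
$$
1<\alpha<2,\qquad\nu(dz)=|z|^{-d-\alpha}dz\ \text{ on }B:=\{|z|\le1\},
$$
and we set $\kappa=(2-\alpha)/4$. The dissipation due to jumps of size $z$ is
$$
\mathcal D_z(\phi)=\int k(x,z)|\mathcal I_z\phi(x)|^2dx .
$$

**Lemma 4.1.** *For $z\in B$, real $\phi\in H^2$ and $c\in C_b^2$, we have*
$$
\|\mathcal J_z\phi\|_0\le N|z|^2\|\phi\|_2,\qquad\|\mathcal J_z(c\phi)-c\mathcal J_z\phi\|_0\le N\|c\|_{C_b^2}|z|^2\|\phi\|_1,\tag{4.1}
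$$
$$
2(k(\cdot,z)\mathcal J_z\phi,\phi)_0\le-\mathcal D_z(\phi)+N|z|^2\|\phi\|_0^2,\tag{4.2}
$$
$$
\|\mathcal I_z(\phi\,\partial_lk(\cdot,z))\|_0^2\le N\mathcal D_z(\phi)+N|z|^2\|\phi\|_0^2.\tag{4.3}
$$

*Proof.* As in [6], we integrate along the jump:
$$
\mathcal I_z\phi=\int_0^1z\cdot\nabla\phi(\cdot+\theta z)\,d\theta,\qquad\mathcal J_z\phi=\int_0^1\sum_{i,j}z^iz^j\partial_{ij}\phi(\cdot+\theta z)(1-\theta)\,d\theta .
$$
These formulas and the identity $\mathcal J_z(c\phi)=c\mathcal J_z\phi+\phi\mathcal J_zc+\mathcal I_zc\,\mathcal I_z\phi$ give (4.1). The same identity, applied to $\phi^2$, shows that the left side of (4.2) equals $-\mathcal D_z(\phi)+\int\phi^2\mathcal J_{-z}k(\cdot,z)\,dx$. This proves (4.2).

Since $k\ge0$ has bounded second derivatives in $x$, Glaeser's inequality $|\nabla_xk|^2\le Nk$ holds. Now (4.3) follows from $\mathcal I_z(c\phi)=c\mathcal I_z\phi+\phi(\cdot+z)\mathcal I_zc$ with $c=\partial_lk(\cdot,z)$. ∎

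The next two lemmas concern jumps of size about $s$, rescaled to the unit ball. For $s\in(0,1]$, put
$$
\psi_\zeta(y)=|e^{iy\cdot\zeta}-1|+s,\qquad\ell=1+\log(1/s).
$$

**Lemma 4.2.** *Let $|\zeta|,|\zeta'|\ge1$, and suppose that $h:=\big||\zeta|-|\zeta'|\big|\in(0,1]$. Then, with $e=\zeta/|\zeta|$,*
$$
\int_B\frac{|y\cdot e|}{\psi_\zeta(y)\psi_{\zeta'}(y)}\,dy\le\frac{N(d)\ell^2}{h}.
$$

*Proof.* Counting periods gives, for real $p\ne0$ and $q$,
$$
\int_{-1}^1\frac{dt}{|e^{i(pt+q)}-1|+s}\le N\ell\Big(1+\frac1{|p|}\Big).\tag{4.4}
$$
Since $\psi_{-\zeta'}=\psi_{\zeta'}$, we may choose coordinates so that $\zeta=(\rho,0,\dots,0)$ and $\zeta'=(\rho_1,\beta,0,\dots,0)$, with $\rho,\rho_1,\beta\ge0$. If $d=1$, we set $\beta=0$.

First consider the region $h|y_1|\le4\beta$, which is null if $\beta=0$. There $|y_1|(1+1/\beta)\le5/h$. Apply (4.4) to $1/\psi_{\zeta'}$ in the variable $y_2$, and then to $1/\psi_\zeta$ in the variable $y_1$. This gives the bound $N\ell^2/h$.

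In the remaining region, $\beta<h|y_1|/4\le h/4$. Since $0\le|\zeta'|-\rho_1\le\beta$, we have $3h/4\le|\rho_1-\rho|\le5h/4$. It follows that
$$
h|y_1|/2\le|y\cdot(\zeta'-\zeta)|\le3/2 .
$$
Hence $\psi_\zeta+\psi_{\zeta'}\ge|e^{iy\cdot(\zeta'-\zeta)}-1|\ge h|y_1|/\pi$. The integrand is then at most $(\pi/h)(1/\psi_\zeta+1/\psi_{\zeta'})$, and (4.4) completes the proof. ∎

Let $\mathcal V$ be a complex subspace of $L_\infty(B)$ of dimension at most $D$, where $D\ge1$. Fix $\lambda\in(0,1]$ and $\Lambda\ge2d|B|^{1/2}D$. We call a vector $\zeta$ with $|\zeta|\ge1$ *resonant* if the inequality
$$
\|(y\cdot e)F\|_{L_1}\le\Lambda\|\psi_\zeta F\|_{L_2}+\lambda\|F\|_{L_\infty},\qquad e=\zeta/|\zeta|,\tag{4.5}
$$
fails for some $F\in\mathcal V$.

**Lemma 4.3.** *Let $\mathcal R$ be the set of lengths of resonant vectors. There is a constant $N=N(d)$ with the following properties.*

*(i) The part of $\mathcal R$ in any interval of length one is covered by $dD$ intervals of length $N(D\ell/\Lambda)^2$.*

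*(ii) The whole of $\mathcal R$ is covered by at most $ND^6/\lambda$ intervals of length two.*

*Proof.* For each resonant $\zeta$, choose $F$ violating (4.5). Normalize it so that $G=(y\cdot e)F$ has $\|G\|_{L_1}=1$. Then
$$
|G|\le|F|,\qquad\|\psi_\zeta F\|_{L_2}\le1/\Lambda,\qquad\|G\|_{L_\infty}\le1/\lambda .
$$
All these functions $G$ lie in the span of $\{y_iF:F\in\mathcal V,\ i\le d\}$, which has dimension at most $dD$.

(i) Let $\zeta,\zeta'$ be resonant, with lengths differing by $h\in(0,1]$. Hölder's inequality with exponents $4,4,2$ and Lemma 4.2 give
$$
\int_B|G|\wedge|G'|\,dy\le\int_B(\psi_\zeta|F|)^{1/2}(\psi_{\zeta'}|F'|)^{1/2}\Big(\frac{|y\cdot e|}{\psi_\zeta\psi_{\zeta'}}\Big)^{1/2}dy\le\frac{N\ell}{\Lambda\sqrt h}.
$$
Suppose that an interval of length one contains $dD+1$ points of $\mathcal R$ at mutual distances at least $h$. The corresponding functions $G_0,\dots,G_{dD}$ are linearly dependent. Label them so that $G_0$ has a coefficient of largest modulus in a dependence relation. Then $|G_0|\le\sum_{p\ge1}|G_p|$, and therefore
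$$
|G_0|\le\sum_{p\ge1}|G_0|\wedge|G_p| .
$$
Integration gives $1\le ND\ell/(\Lambda\sqrt h)$, that is, $h\le N(D\ell/\Lambda)^2$. Taking $h$ twice as large as this bound and choosing a maximal $h$-separated subset proves (i).

(ii) Let $\zeta_1,\dots,\zeta_J$ be resonant, with lengths at mutual distances at least one. It suffices to prove that $J\le ND^6/\lambda$.

Among $G_1,\dots,G_J$, choose a basis of their span whose determinant has maximal modulus, as in Auerbach's lemma. Label it $G_1,\dots,G_r$, where $r\le dD$. By Cramer's rule, $G_p=\sum_{i\le r}c_{pi}G_i$ with $|c_{pi}|\le1$. Put
$$
U=\sum_{i\le r}|G_i|,\qquad H_p=|G_p|^2/U,\qquad H_{ij}=G_i\overline{G_j}/U,
$$
where the quotients are zero on $\{U=0\}$. Then $0\le H_p\le|G_p|$. Since $\int U=r$, the Cauchy–Schwarz inequality gives $\int H_p\ge1/r$. Moreover,
$$
\int_BH_p|e^{iy\cdot\zeta_p}-1|\,dy\le|B|^{1/2}/\Lambda\le1/(2r).
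$$
Thus $|\int H_pe^{iy\cdot\zeta_p}dy|\ge1/(2r)$. Expanding $H_p=\sum c_{pi}\overline{c_{pj}}H_{ij}$, we obtain
$$
\sum_{i,j\le r}\Big|\int_BH_{ij}e^{iy\cdot\zeta_p}dy\Big|^2\ge\frac1{4r^4}.\tag{4.6}
$$

For $H\in L_2(B)$, extended by zero, we have the Plancherel–Pólya inequality
$$
\sum_p|\hat H(-\zeta_p)|^2\le N\|\hat H\|_d^2\le N\|H\|_{L_2}^2 .
$$
Here the first step is Sobolev's embedding on the disjoint open balls of radius $1/2$ about the points $-\zeta_p$. Finally, $\|H_{ij}\|_{L_2}^2\le\|G_i\|_{L_2}^2\le1/\lambda$. Summing (4.6) over $p$ gives $J\le Nr^6/\lambda$. ∎

We now apply this lemma to the kernel. Let $Q=[-R_0,R_0]^d$ contain in its interior the closed ball outside which the coefficients vanish. Expanding in Fourier series on $Q$ gives
$$
\partial_lk(x,z)=\sum_{p\in\mathbf Z^d}c_{l,p}(z)\chi_p(x),\qquad\chi_p(x)=\mathbf 1_Q(x)e^{i\pi p\cdot x/R_0}.
$$
Put $\varepsilon=\kappa/(6d)$. By Assumption 2.1,
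$$
|c_{l,p}(z)|\le N\langle p\rangle^{-d-1-1/\varepsilon}.\tag{4.7}
$$
For $s\in\mathcal S:=\{1,\frac12,\frac14,\dots\}$, let $\mathcal V_s\subset L_\infty(B)$ be spanned by the functions
$$
y\mapsto\mathbf 1_{|y|>1/2}\,c_{l,p}(sy),\qquad l\le d,\quad|p|\le s^{-\varepsilon}.
$$
Resonance for $\mathcal V_s$ is understood with the parameters
$$
D=N_1s^{-\kappa/6},\qquad\Lambda=N_2s^{-\kappa},\qquad\lambda=s^{1-3\kappa}.\tag{4.8}
$$
The constants $N_1,N_2$ are fixed so that $\dim\mathcal V_s\le D$ and $\Lambda\ge2d|B|^{1/2}D$ for all $s$.

**Lemma 4.4.** *For every integer $m\ge0$ there is a smooth real radial function $\omega$ on $\mathbf R^d$ such that*

*(i) $|\omega(\xi)-m\log\langle\xi\rangle|\le N$;*

*(ii) $|\nabla^j\omega(\xi)|\le N\langle\xi\rangle^{-(j+1)/2}$ for $j=1,2,3$;*

*(iii) if $\nabla\omega(\xi)\ne0$, $s\in\mathcal S$ and $s|\xi|\ge1$, then $s\xi$ is not resonant for $\mathcal V_s$.*

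*Proof.* Let $\mathcal B_s\subset[1/s,\infty)$ be the set of numbers $|\zeta|/s$ with $\zeta$ resonant for $\mathcal V_s$. For $R\ge1$, let
$$
U_s(R)=\{\rho\in[R,2R]:\operatorname{dist}(\rho,\mathcal B_s)\le\sqrt R\}.
$$
Only $\mathcal B_s\cap[0,3R]$ matters here, so $U_s(R)$ is empty unless $3Rs\ge1$. In that case $[0,3R]$ is covered by at most $6Rs$ intervals of length $1/s$. With (4.8), the two parts of Lemma 4.3 give
$$
\frac{|U_s(R)|}R\le NsD\Big(\frac{D^2\ell^2}{\Lambda^2s}+\sqrt R\Big)\le N\big(s^\kappa+s^{1-\kappa/6}\sqrt R\big)
$$
and
$$
\frac{|U_s(R)|}R\le\frac{Ns^{2\kappa-1}}R\Big(\frac1s+\sqrt R\Big).
$$
Use the first bound for $s\le R^{-(1+\kappa)/2}$ and the second for the other $s$. Summing the geometric series, we find
$$
\sum_{s\in\mathcal S}\frac{|U_s(R)|}R\le N\big(R^{-\kappa/3}+R^{-\kappa^2}\big).
$$
Hence $E_R=[R,2R]\setminus\bigcup_sU_s(R)$ has measure at least $R/2$ for all $R\ge R_1$, for some $R_1\ge4$.

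Let $\theta_R$ be the convolution of $\mathbf 1_{E_R}$ with a standard mollifier of radius $\sqrt R/2$. This function vanishes on every $\mathcal B_s$ and outside $[R/2,3R]$. Its integral is $|E_R|$, and $|\theta_R^{(j)}|\le NR^{-j/2}$ for $j=0,1,2$. Define
$$
\omega(\xi)=m\log2\sum_{R=2^i\ge R_1}\frac1{|E_R|}\int_0^{|\xi|}\theta_R(\rho)\,d\rho .
$$
The term with index $R$ contributes zero for $|\xi|\le R/2$ and exactly $m\log2$ for $|\xi|\ge3R$. This gives (i). The bounds on $\theta_R$ give (ii), and its vanishing on $\mathcal B_s$ gives (iii). ∎

Fix $m$ and $\omega$. Let $W$ and $M_l$ be the Fourier multipliers with symbols $e^{\omega}$ and $-i\partial_l\omega$. Both preserve real functions, and $M_l$ is skew-adjoint. By Lemma 4.4,
$$
N^{-1}\|u\|_m\le\|Wu\|_0\le N\|u\|_m,\qquad\|M_lv\|_1\le N\|v\|_0.\tag{4.9}
$$

The second derivatives of $\omega$ are too large for a one-sided commutator expansion. The next lemma uses the trapezoidal rule to avoid them.

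**Lemma 4.5.** *Let $c$ be one of $a^{ij}$, $b^i$, $k(\cdot,z)$. Let $A$ be one of $\partial_i$, $\partial_{ij}$, $\mathcal I_z$, in which case $C_A=1$, or let $A=\mathcal J_z$ with $z\in B$, in which case $C_A=|z|^2$. For real $u\in H^\infty$ and $v=Wu$,*
$$
\Big|2(W(cAu),v)_0-2(cAv,v)_0-\sum_l\big((A-A^*)M_lv,\,v\,\partial_lc\big)_0\Big|\le NC_A\|v\|_0^2 .
$$

*Proof.* Let $\xi=\eta+\mu$ and $\Delta=\omega(\xi)-\omega(\eta)$. Peetre's inequality and Lemma 4.4 give
$$
e^{|\Delta|}\le N\langle\mu\rangle^m,\qquad|\Delta|\le N\langle\mu\rangle^2\langle\eta\rangle^{-1}.
$$
The error bound for the trapezoidal rule, with Lemma 4.4(ii) for $j=3$, gives
$$
\big|\Delta-\tfrac12\mu\cdot(\nabla\omega(\xi)+\nabla\omega(\eta))\big|\le N\langle\mu\rangle^5\langle\eta\rangle^{-2}.
$$
Since $|e^\Delta-1-\Delta|\le\Delta^2e^{|\Delta|}$, it follows that
$$
\big|e^\Delta-1-\tfrac12\mu\cdot(\nabla\omega(\xi)+\nabla\omega(\eta))\big|\le N\langle\mu\rangle^{m+5}\langle\eta\rangle^{-2}.\tag{4.10}
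$$

The symbol $A(\eta)$ of $A$ satisfies $|A(\eta)|\le NC_A\langle\eta\rangle^2$. The Fourier transform of $W(cAu)$ is
$$
(2\pi)^{-d/2}\int\hat c(\xi-\eta)\,e^{\omega(\xi)-\omega(\eta)}A(\eta)\hat v(\eta)\,d\eta .
$$
Because $c$ is smooth and compactly supported, $\int\langle\mu\rangle^{m+5}|\hat c(\mu)|\,d\mu\le N$, uniformly in $z$. Thus (4.10) and Young's inequality yield
$$
W(cAu)=cAv+\frac12\sum_l\big(\partial_lc\,AM_lv+M_l(\partial_lc\,Av)\big)+r,\qquad\|r\|_0\le NC_A\|v\|_0 .
$$
Take the inner product with $2v$, and note that
$$
(M_l(\partial_lc\,Av),v)_0=-(v\,\partial_lc,A^*M_lv)_0-(v,[A^*,\partial_lc]M_lv)_0 .
$$
The commutator $[A^*,\partial_lc]$ maps $H^1$ to $H^0$ with norm at most $NC_A$. For $A=\mathcal J_z$ this is (4.1), and in the other cases it is immediate. The assertion now follows from (4.9). ∎

**Lemma 4.6.** *For real $v\in H^\infty$ and $l\le d$,*
$$
\int_B\big|\big((\mathcal J_z-\mathcal J_{-z})M_lv,\,v\,\partial_lk(\cdot,z)\big)_0\big|\,\nu(dz)\le N\|v\|_0\Big(\int_B\mathcal D_z(v)\,\nu(dz)\Big)^{1/2}+N\|v\|_0^2 .
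$$

*Proof.* The Fourier transform of $v\,\partial_lk(\cdot,z)$ is
$$
F(\xi,z)=\sum_pc_{l,p}(z)\,\widehat{\chi_pv}(\xi).
$$
Set
$$
V(\xi)=\sum_p\langle p\rangle^{-d-1}|\widehat{\chi_pv}(\xi)|,\qquad\mathcal E(\xi)=\int_B|e^{iz\cdot\xi}-1|^2|F(\xi,z)|^2\,\nu(dz).
$$
Plancherel's theorem and (4.3) give
$$
\|V\|_0\le N\|v\|_0,\qquad\int\mathcal E(\xi)\,d\xi\le N\int_B\mathcal D_z(v)\,\nu(dz)+N\|v\|_0^2.\tag{4.11}
$$
The symbol of $\mathcal J_z-\mathcal J_{-z}$ is $2i(\sin(z\cdot\xi)-z\cdot\xi)$. The quantity to be estimated is therefore at most $2\int|\nabla\omega(\xi)||\hat v(\xi)|I(\xi)\,d\xi$, where
$$
I(\xi)=\int_B|z\cdot\xi-\sin(z\cdot\xi)|\,|F(\xi,z)|\,\nu(dz).
$$
In view of (4.11) and Lemma 4.4(ii), it suffices to prove that
$$
I(\xi)\le N|\xi|\big(\mathcal E(\xi)^{1/2}+V(\xi)\big)\quad\text{whenever }\nabla\omega(\xi)\ne0.\tag{4.12}
$$

Fix such a $\xi$, and split $B$ into the shells $\{s/2<|z|\le s\}$, $s\in\mathcal S$. On the shells with $s|\xi|<1$,
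$$
|z\cdot\xi-\sin(z\cdot\xi)|\le N|\xi||z||e^{iz\cdot\xi}-1|.
$$
By the Cauchy–Schwarz inequality, their total contribution is at most $N|\xi|\mathcal E^{1/2}$.

Now let $s|\xi|\ge1$. Put $\zeta=s\xi$, $e=\xi/|\xi|$ and
$$
F_s(y)=\mathbf 1_{|y|>1/2}\sum_{|p|\le s^{-\varepsilon}}c_{l,p}(sy)\,\widehat{\chi_pv}(\xi).
$$
As a function of $y$, $F_s$ belongs to $\mathcal V_s$. By (4.7), we have $|F_s|\le NV$, and $|F(\xi,sy)-F_s(y)|\le NsV$ for $1/2<|y|\le1$. Consequently
$$
\|\psi_\zeta F_s\|_{L_2}\le N\big(s^{\alpha/2}\mathcal E^{1/2}+sV\big).
$$
By Lemma 4.4(iii), $\zeta$ is not resonant, so (4.5) applies to $F_s$. Since $|t-\sin t|\le2|t|$, the shell contributes at most
$$
N|\xi|s^{1-\alpha}\big(\|(y\cdot e)F_s\|_{L_1}+sV\big)\le N|\xi|s^{1-\alpha}\big(s^{\alpha/2-\kappa}\mathcal E^{1/2}+s^{1-3\kappa}V\big)=N|\xi|s^\kappa\big(\mathcal E^{1/2}+V\big).
$$
The last equality uses $2-\alpha=4\kappa$. Summation over $s\in\mathcal S$ proves (4.12). ∎

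We can now prove the energy estimate.

**Theorem 4.7.** *For every integer $m\ge0$ there is a constant $N$ such that, for all real $u\in H^\infty$,*
$$
2(WLu,Wu)_0\le N\|Wu\|_0^2 .
$$

*Proof.* Put $v=Wu$, and apply Lemma 4.5 to each term of $L$.

For $A=\partial_{ij}$ we have $A-A^*=0$. For $A=\partial_i$ and $A=\mathcal I_z$, the operator $(A-A^*)M_l$ is bounded on $H^0$, uniformly in $z$. Integration by parts and $a\ge0$ give
$$
\Big(\sum a^{ij}\partial_{ij}v+b\cdot\nabla v,\,v\Big)_0\le N\|v\|_0^2 .
$$
As $\nu(\{|z|>1\})<\infty$, the local terms and the large jumps together contribute at most $N\|v\|_0^2$.

For the small jumps, put $\mathcal D=\int_B\mathcal D_z(v)\,\nu(dz)$. By (4.2) and Lemmas 4.5 and 4.6, their contribution is at most
$$
-\mathcal D+N\|v\|_0\mathcal D^{1/2}+N\|v\|_0^2\le N\|v\|_0^2 .
$$
∎

## 5 Proof of the main results

*Proof of Theorems 2.1 and 2.2.* Existence follows from (F1). We first prove uniqueness when the coefficients vanish outside a ball. By (4.1) and Leibniz's rule,
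$$
\|L\phi\|_{m-2}\le N\|\phi\|_m,\qquad m\ge2.\tag{5.1}
$$
Let $\Pi_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The operator $\Pi_nL$ is bounded on $\Pi_nH^0$, which is contained in $H^\infty$. For real $g\in C_c^\infty$, the equation
$$
\partial_tu^n_t=\Pi_nLu^n_t,\qquad u^n_0=\Pi_ng,
$$
therefore has a unique solution in $\Pi_nH^0$. Since $\Pi_n$ commutes with $W$, Theorem 4.7 gives
$$
\frac d{dt}\|Wu^n_t\|_0^2=2(WLu^n_t,Wu^n_t)_0\le N\|Wu^n_t\|_0^2 .
$$
By (4.9), for every $m\ge0$ we obtain
$$
\|u^n_t\|_m\le Ne^{Nt}\|g\|_m,\tag{5.2}
$$
with $N$ independent of $n$.

Take $m>2+d/2$. Sobolev's embedding in Fourier form gives
$$
\sup_x|(1-\Pi_n)\phi(x)|\le Nn^{2+d/2-m}\|\phi\|_{m-2}.
$$
Together with (5.1) and (5.2), this shows that for every $T>0$,
$$
\sup_{t\le T}\sup_x|Lu^n_t(x)-\partial_tu^n_t(x)|\to0,\qquad\sup_x|u^n_0(x)-g(x)|\to0.\tag{5.3}
$$

Let $X$ be any solution of the martingale problem, with initial law $\mu$. The map $t\mapsto u^n_t$ is continuously differentiable with values in $H^m\subset C_b^2$. Hence
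$$
\mathbf Eu^n_0(X_T)-\int u^n_T\,d\mu=\mathbf E\int_0^T(Lu^n-\partial_tu^n)_{T-t}(X_t)\,dt .
$$
By (5.3),
$$
\mathbf Eg(X_T)=\lim_{n\to\infty}\int u^n_T\,d\mu .
$$
The right side does not depend on the choice of solution, so (F3) gives well-posedness.

Taking $\mu=\delta_x$ shows that $u^n_T\to P_Tg$ pointwise. By (5.2) and weak compactness, $\|P_Tg\|_m\le Ne^{NT}\|g\|_m$ for every $m\ge0$. This proves Theorem 2.2.

For general coefficients, choose $0\le\theta_r\in C_c^\infty$ equal to one on $\{|x|\le r+1\}$. The operator $\theta_rL$ is covered by the case just treated. Let $\tau_r$ be the first time at which $|X_t|\ge r$ or $|X_{t-}|\ge r$. A solution for $L$, stopped at $\tau_r$, solves the stopped problem for $\theta_rL$. By (F3), its law is determined by $\mu$. Since the paths are càdlàg in $\mathbf R^d$, we have $\tau_r\to\infty$ as $r\to\infty$, and uniqueness follows. The Feller property follows from (F4). ∎
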